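\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\p{\partial}
\def\dd{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\la{\langle}
\def\ra{\rangle}
\def\LL{\mathcal{L}}
\def\KK{\mathcal{K}}
\def\XX{\mathcal{X}}
\def\RR{\mathcal{R}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\title[Odd viscosity from Boltzmann equation]
{Odd viscosity from Boltzmann equation with chiral collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

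\begin{abstract}
In this paper, we derive the compressible Navier--Stokes--Fourier system with odd (Hall) viscosity from the Boltzmann equation without detailed balance, on the torus in dimensions two and three. For Knudsen number $\eps$ and local Maxwellian data of any amplitude $\delta\in[\eps,1]$, the error is $O(\eps^2)$ over times of order $1/\delta$. For chiral hard disks we also prove that the exact odd viscosity and odd heat conductivity are nonzero, and we determine their sign. This justifies the formal kinetic theory of odd fluids in the setting of smooth solutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boltzmann equation with chiral collisions}

Let $d\in\{2,3\}$ and $\T^d=(\R/2\pi\mathbb{Z})^d$. We consider
\begin{equation}\label{BE}
\p_tF+v\cdot\nabla_xF=\tfrac1\eps Q(F,F)\qquad\text{on }\R_+\times\T^d\times\R^d,
\end{equation}
where $\eps>0$ is the Knudsen number. A collision turns the direction $\sigma=\frac{v-v_*}{|v-v_*|}$ into $\sigma'\in\mathbb{S}^{d-1}$ with probability density $b(\sigma,\sigma')$, and produces the velocities
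\[
v'=\tfrac{v+v_*}2+\tfrac{|v-v_*|}2\sigma',\qquad
v_*'=\tfrac{v+v_*}2-\tfrac{|v-v_*|}2\sigma'.
\]
The surface measure $\mathrm{d}\sigma'$ is normalized to have mass one. For $0\le\gamma\le1$, the symmetrized collision operator is
\begin{equation}\label{Q}
Q(F,G)=\frac12\iint|v-v_*|^\gamma\big\{b(\sigma',\sigma)(F'G_*'+G'F_*')-(FG_*+GF_*)\big\}\dd\sigma'\dd v_*.
\end{equation}
Throughout the paper we assume
\begin{gather}
0\le b\in L^\infty,\qquad b(-\sigma,-\sigma')=b(\sigma,\sigma'),\qquad
b(\sigma,\sigma')+b(\sigma',\sigma)>0\ \text{ a.e.},\label{b1}\\
\int b(\sigma,\sigma')\dd\sigma'=\int b(\sigma',\sigma)\dd\sigma'=1.\label{b2}
\end{gather}
Condition \eqref{b2} is the semi-detailed balance of Stueckelberg \cite{St}; see also \cite{CL}. We do \emph{not} assume the detailed balance $b(\sigma,\sigma')=b(\sigma',\sigma)$, nor invariance under rotations.

The main example is the gas of \emph{chiral hard disks}. Here $d=2$, $\gamma=1$, and $b=\beta(\theta)$ depends on the oriented angle $\theta\in(-\pi,\pi)$ from $\sigma$ to $\sigma'$:
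\begin{equation}\label{disks}
\beta(\theta)=\tfrac\pi2\,\big|\sin\tfrac\theta2\big|\,(1-a\operatorname{sgn}\theta),\qquad 0<a\le1.
\end{equation}
Two such disks collide elastically, with a probability that depends on the side on which they meet. The value $a=0$ would give ordinary hard disks.

For $V=(\rho,u,T)$ in $\Omega=\{\rho>0,\ T>0\}$, let
\[
M_V(v)=\rho\,(2\pi T)^{-d/2}\exp\big(-|v-u|^2/(2T)\big).
\]
The fluid system formally associated with \eqref{BE} is
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho(\p_t+u\cdot\nabla)u+\nabla(\rho T)=\eps\dv\mathsf{S},\\
&\tfrac d2\rho(\p_t+u\cdot\nabla)T+\rho T\dv u=\eps\,\mathsf{S}:\nabla u-\eps\dv q,\\
&\mathsf{S}=T^{\omega}\mu\,\mathsf{D}u,\qquad q=-T^{\omega}\kappa\nabla T,\qquad\omega=1-\tfrac\gamma2 .
\end{aligned}\right.
\end{equation}
Here $\mathsf{D}u$ is the traceless symmetric part of $\nabla u$, $\mu$ is a linear map on traceless symmetric matrices, and $\kappa$ is a matrix. Both are defined in \eqref{mukappa}. Their symmetric parts are positive definite. Their antisymmetric parts are the \emph{odd viscosity} and the \emph{odd heat conductivity}, which vanish under detailed balance. If $d=2$ and $b=\beta(\theta)$, then
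\begin{equation}\label{plane}
\mathsf{S}=2T^\omega(\mu_e+\mu_o\mathsf{J})\mathsf{D}u,\qquad
q=-T^\omega(\kappa_e+\kappa_o\mathsf{J})\nabla T,\qquad
\mathsf{J}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}

Our purpose is to justify \eqref{NSF} and to show that its odd terms are really present. Precise statements are in Subsection \ref{S:main}.

\begin{theorem}[Informal]
Let $V$ be a smooth solution of \eqref{NSF}, of any size, with bounds independent of $\eps$. For small $\eps$, the solution of \eqref{BE} with initial value $M_{V(0)}$ exists on the same time interval. Its density, velocity and temperature differ from $V$ by $O(\eps^2)$. For the kernel \eqref{disks}, one has $\mu_o>0$ and $\kappa_o>0$.
\end{theorem}

We add some {\bf remarks}.
\begin{enumerate}
\item The odd terms in \eqref{NSF} have size $\eps$, so the error is small enough to detect them. In general, deleting them destroys the estimate (Corollary \ref{C:shear}).
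\item The initial value is an exact local Maxwellian. It is not corrected to remove the initial layer, and the ratio $\max T/\min T$ is arbitrary.
\item For data of amplitude $\eps$, the result holds over times of order $1/\eps$. On this scale the viscous terms act at leading order.
\item The signs are those of the exact coefficients, not of a polynomial truncation, and $a$ need not be small.
\end{enumerate}

\subsection{Odd transport from Boltzmann equation}

A fluid whose microscopic dynamics breaks time reversal may have a viscosity tensor with an antisymmetric part, which dissipates no energy. Such transverse transport was measured in polyatomic gases in a magnetic field \cite{KHKB}. It was later identified in quantum Hall fluids \cite{ASZ}, developed as a continuum theory by Avron \cite{Av}, and observed in fluids of spinning colloids \cite{So}. We refer to \cite{FSV} for a survey. Equations with odd viscosity have also been studied as partial differential equations, for example in \cite{GO,FGS}, where the odd stress is postulated.

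The closest earlier works are in physics. Fruchart, Han, Scheibner and Vitelli \cite{FHSV} observed that parity-violating collisions make the linearized collision operator non-self-adjoint, and thereby produce odd transport coefficients. Chapman--Enskog computations for particular chiral collision rules are given in \cite{EFV} and, for hard disks of the type \eqref{disks}, in \cite{LM}. The mechanism and the formal system \eqref{NSF} are due to this literature. These derivations are formal, and do not estimate the distance between kinetic and fluid solutions.

For kernels with detailed balance the rigorous theory is well developed. Caflisch \cite{Ca} justified the Hilbert expansion around smooth Euler flows; see \cite{La} for initial layers and \cite{GJJ} for an $L^2$-$L^\infty$ proof. The compressible Navier--Stokes approximation near equilibrium is treated in \cite{KMN,LYZ,DL}, and incompressible limits in \cite{DEL,GS}. In all these works the linearized operator is self-adjoint, so the transport tensors are symmetric.

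To our knowledge, Theorem \ref{T:main} below is the first rigorous derivation of odd viscosity from a nonlinear Boltzmann equation, and Theorem \ref{T:sign} is the first proof of its sign for hard disks at every chirality. We start from \eqref{BE}; its derivation from particles is not addressed here.

\subsection{Notations}

Write $\la v\ra=(1+|v|^2)^{1/2}$. Let $\XX^s_k$ be the space with norm
\[
\|F\|_{s,k}=\int_{\R^d}\la v\ra^k\|F(\cdot,v)\|_{H^s(\T^d)}\dd v .
\]
Let $\phi=(1,v,|v|^2/2)$ and $U(V)=\int\phi M_V\dd v$. The fluid variables $V_F$ of $F$ are defined by $U(V_F)=\int\phi F\dd v$. We call $F$ \emph{microscopic} if $\int\phi F\dd v=0$. Let $P_VF$ be the linear combination of the components of $\phi M_V$ that has the same $\phi$-moments as $F$, and put $P_V^\perp=\mathrm{Id}-P_V$.

Let $M_0=M_{(1,0,1)}$ and $\la\varphi,\psi\ra=\int\varphi\bar\psi M_0\dd v$. The linearized operators are
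\[
L_VZ=2Q(M_V,Z),\qquad\LL\varphi=-2M_0^{-1}Q(M_0,M_0\varphi).
\]
With $A=v\otimes v-\frac{|v|^2}d\mathrm{Id}$ and $B=\frac12v(|v|^2-d-2)$, the transport coefficients are
\begin{equation}\label{mukappa}
\mu\,\mathsf{X}=\la\LL^{-1}(A:\mathsf{X}),A\ra,\qquad
\kappa\,\xi=\la\LL^{-1}(B\cdot\xi),B\ra .
\end{equation}
The first Chapman--Enskog correction is
\begin{equation}\label{G1}
G_1[V]=L_V^{-1}P_V^\perp(v\cdot\nabla_xM_V).
\end{equation}
The inverses are taken on microscopic functions.

We use two parameters $0<\eps\le\delta\le1$ and the time interval $I=[0,\tau/\delta]$. Constants never depend on $\eps$ or $\delta$. We write
\[
F=O_\infty(\mathfrak{a})\ \text{ if }\ \sup_I\|F\|_{s,k}\le C_{s,k}\,\mathfrak{a},\qquad
F=O_1(\mathfrak{a})\ \text{ if }\ \int_I\|F\|_{s,k}\dd t\le C_{s,k}\,\mathfrak{a},
\]
for all $s$ and $k$. For functions of $(t,x)$ the norms are those of $H^s$. Note that $O_\infty(\mathfrak{a})$ implies $O_1(\mathfrak{a}/\delta)$.

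\subsection{Main results}\label{S:main}

We consider families $V=V^{\eps,\delta}$ of smooth solutions of \eqref{NSF} on $I$ such that
\begin{equation}\label{H}
V\text{ takes values in a fixed compact subset of }\Omega,\qquad\nabla V=O_\infty(\delta).
\end{equation}
The following proposition, proved in Appendix \ref{App}, supplies such families.

\begin{proposition}\label{P:fluid}
{\rm(i)} Let $\bar V\in\Omega$ be constant, and let $V_0\in C^\infty(\T^d)$ be such that $\bar V+V_0$ takes values in $\Omega$. There is $\tau>0$ such that the solutions of \eqref{NSF} with data $\bar V+\delta V_0$ satisfy \eqref{H} for all $0<\eps\le\delta\le1$.

{\rm(ii)} Let $\delta=1$. Suppose that the Euler system, that is \eqref{NSF} with $\eps=0$, has a smooth $\Omega$-valued solution on $[0,\tau]$. Then the solutions of \eqref{NSF} with the same data satisfy \eqref{H} for small $\eps$.
\end{proposition}

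\begin{theorem}\label{T:main}
Assume \eqref{b1}, \eqref{b2} and \eqref{H}. There is $k_0\ge3$ with the following property. For all integers $s\ge2$ and $k\ge k_0$, there are $\eps_0,c,C>0$ such that, for $\eps\le\eps_0$, equation \eqref{BE} with $F(0)=M_{V(0)}$ has a unique nonnegative solution $F\in L^\infty(I;\XX^s_k)$. For $t\in I$ it satisfies
\begin{align}
\|V_F(t)-V(t)\|_{H^s}&\le C\eps^2,\label{est1}\\
\big\|\big(F-M_{V_F}-\eps G_1[V]\big)(t)\big\|_{s,k}&\le C\eps\delta\big(\eps+e^{-ct/\eps}\big).\label{est2}
\end{align}
In particular, the viscous stress and the heat flux of $F$ equal $\eps\mathsf{S}$ and $\eps q$, up to the error in \eqref{est2}.
\end{theorem}

The next result concerns the coefficients in \eqref{plane}. Put
\[
\beta_m=\frac1{2\pi}\int_{-\pi}^\pi\beta(\theta)\sin(m\theta)\dd\theta,\qquad
c_\gamma=\frac{2^\gamma}{\Gamma(3-\gamma/2)} .
\]

\begin{theorem}\label{T:sign}
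Let $d=2$, and let $b=\beta(\theta)$ satisfy \eqref{b1} and \eqref{b2}. If $\beta_m\ge0$ for every even $m>0$, then
\begin{equation}\label{sign}
\mu_o\ge c_\gamma\beta_2\,(\mu_e^2+\mu_o^2),\qquad
\kappa_o\ge\tfrac14c_\gamma\beta_2\,(\kappa_e^2+\kappa_o^2).
\end{equation}
Both are equalities when $\gamma=0$. For \eqref{disks}, one has $\beta_m=2am/(4m^2-1)$ for even $m$. Hence $\mu_o>0$ and $\kappa_o>0$ for all $0<a\le1$.
\end{theorem}

As a consequence, a shear flow of chiral disks emits a sound wave.

\begin{corollary}\label{C:shear}
Let $F$ solve \eqref{BE} with the kernel \eqref{disks}. Let $F(0)$ be the local Maxwellian with $\rho=T=1$ and $u=(0,\cos x_1)$. Uniformly on bounded time intervals,
\begin{equation}\label{shear}
\frac1{|\T^2|}\int_{\T^2}(u_F)_1\cos x_1\dd x
=\frac{\eps\,\mu_o}{2\sqrt2}\sin(\sqrt2\,t)+O(\eps^2),\qquad\mu_o>0 .
\end{equation}
For any system \eqref{NSF}, \eqref{plane} with $\mu_o=\kappa_o=0$, the corresponding integral vanishes identically.
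\end{corollary}

\begin{remark}\label{R:3d}
Odd viscosity also occurs for $d=3$. Let $\gamma=0$ and
\[
b(\sigma,\sigma')=1+\sum_{i,j}\Theta_{ij}\mathcal{Y}_i(\sigma')\mathcal{Y}_j(\sigma),
\]
where $(\mathcal{Y}_i)$ is an orthonormal basis of the spherical harmonics of degree two and $\Theta$ is a small real matrix. Identify these harmonics with traceless symmetric matrices. Then $\mu=4(\mathrm{Id}-\Theta)^{-1}$; see Subsection \ref{S:end}. So every tensor close to $4\,\mathrm{Id}$, symmetric or not, is the viscosity of a gas covered by Theorem \ref{T:main}.
\end{remark}

\subsection{Sketch of ideas}

The proof of Theorem \ref{T:main} uses an approximate solution of very high order and a stability estimate that loses only a fixed power of $\eps$. The approximate solution comes from an iteration on the macro-micro system of Liu, Yang and Yu \cite{LYY}. Each step solves \eqref{NSF} with a source, and then a relaxation equation in which $x$ is a parameter. We measure the sources in $L^1$ in time. In this norm each step gains a factor $\eps$, uniformly in $\delta$, and the initial layer needs no separate expansion.

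For the linear estimates, we split the unknown into a Gaussian part, estimated in $L^2$, and a polynomially weighted part, estimated in $L^1_v$. The splitting is due to Caflisch \cite{Ca}, and the use of weighted $L^1$ spaces follows Gualdani, Mischler and Mouhot \cite{GMM}. The only structure needed is the positivity of the symmetric part of $\LL$, which follows from \eqref{b2}.

For Theorem \ref{T:sign}, we write the odd coefficients as $\sum_m\beta_m(I_m-I_{-m})$, up to a positive factor. Here $I_m$ measures the $m$-th angular harmonic, in the relative velocity, of the unknown Chapman--Enskog function. The key point is that $I_m\ge I_{-m}$ for every function of positive angular momentum. We prove this by a Hermite expansion in the centre-of-mass velocity, a classical tool for computing collision integrals \cite{Ku}.

\subsection{Organization of the paper}

Section \ref{S:formal} contains the formal analysis and defines the iteration. The iterates are bounded in Section \ref{S:approx}, and the remainder in Section \ref{S:rem}. Section \ref{S:sign} treats the odd coefficients. The estimates for \eqref{NSF} are in Appendix \ref{App}.

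\section{Formal Analysis}\label{S:formal}

\subsection{Linearized collision operator}

The map $(v,v_*,\sigma')\mapsto(v',v_*',\sigma)$ preserves the measure. Hence
\begin{equation}\label{weak}
\int Q(F,G)\varphi\dd v=\frac12\iiint|v-v_*|^\gamma b(\sigma,\sigma')FG_*\,
(\varphi'+\varphi_*'-\varphi-\varphi_*)\dd\sigma'\dd v_*\dd v .
\end{equation}
Thus $Q(F,G)$ is microscopic. Moreover $Q(M_V,M_V)=0$ by \eqref{b2}. Since $\la v'\ra^2\le\la v\ra^2+\la v_*\ra^2$ and $H^s$ is an algebra for $s\ge2$,
\begin{equation}\label{bil}
\begin{aligned}
\|Q(F,G)\|_{s,k}&\le C\big(\|F\|_{s,k+\gamma}\|G\|_{s,0}+\|F\|_{s,0}\|G\|_{s,k+\gamma}\big)\quad(s\ge2),\\
\|Q(F,G)\|_{0,k}&\le C\|F\|_{2,k+\gamma}\|G\|_{0,k+\gamma}.
\end{aligned}
\end{equation}

Let $\E$ denote integration against $M_0(v)M_0(v_*)\dd v\dd v_*\dd\sigma'$. Put $W_\varphi=\varphi+\varphi_*$ and $W'_\varphi=\varphi'+\varphi'_*$. By \eqref{weak},
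\begin{equation}\label{form}
\la\LL\varphi,\psi\ra=\tfrac12\E\big[|v-v_*|^\gamma b(\sigma,\sigma')\,W_\varphi\,
(\overline{W_\psi}-\overline{W'_\psi})\big].
\end{equation}

\begin{lemma}\label{L:coer}
If $\varphi$ is real and $M_0\varphi$ is microscopic, then
\[
\la\LL\varphi,\varphi\ra\ge c\int\la v\ra^\gamma\varphi^2M_0\dd v .
\]
\end{lemma}

\begin{proof}
By \eqref{b2} and \eqref{form},
\[
\la\LL\varphi,\varphi\ra=\tfrac14\E\big[|v-v_*|^\gamma b_s\,(W_\varphi-W'_\varphi)^2\big],
\qquad b_s=\tfrac12\big(b(\sigma,\sigma')+b(\sigma',\sigma)\big).
\]
The Markov operator on $L^2(\mathbb{S}^{d-1})$ with kernel $b_s$ is self-adjoint and compact. Its eigenvalue $1$ is simple because $b_s>0$ a.e. So it has a spectral gap. Apply this with $v+v_*$ and $|v-v_*|$ fixed. It follows that the last expression is at least a positive multiple of the same expression with $b_s=1$. For the kernel $|v-v_*|^\gamma$, the asserted inequality is the classical coercivity estimate \cite{Mo}.
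\end{proof}

The form \eqref{form} is bounded on $L^2(\la v\ra^\gamma M_0)$. By the Lax--Milgram theorem, $\LL^{-1}A$ and $\LL^{-1}B$ exist in this space. By Lemma \ref{L:coer}, the symmetric parts of $\mu$ and $\kappa$ are positive definite. Also, $\LL$ commutes with $v\mapsto-v$, so $\la\LL^{-1}A,B\ra=\la\LL^{-1}B,A\ra=0$.

\subsection{Macro-micro system}

Write $F=M_V+G$ with $G$ microscopic. Then \eqref{BE} is equivalent to
\begin{equation}\label{mm}
\begin{aligned}
&\p_tU(V)+\dv\int v\,\phi\,(M_V+G)\dd v=0,\\
&\p_tG+P_V^\perp\big(v\cdot\nabla_x(M_V+G)\big)=\tfrac1\eps L_VG+\tfrac1\eps Q(G,G).
\end{aligned}
\end{equation}
With $\mathsf{c}=(v-u)/\sqrt T$, one has
\begin{gather*}
P_V^\perp(v\cdot\nabla_xM_V)=M_V\big(A(\mathsf{c}):\mathsf{D}u+T^{-1/2}B(\mathsf{c})\cdot\nabla T\big),\\
L_V\big(M_V\varphi(\mathsf{c})\big)=-\rho T^{\gamma/2}M_V(\LL\varphi)(\mathsf{c}).
\end{gather*}
Therefore
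\begin{equation}\label{fluxes}
\int(v-u)\otimes(v-u)\,G_1[V]\dd v=-\mathsf{S},\qquad
\int\tfrac12|v-u|^2(v-u)\,G_1[V]\dd v=q .
\end{equation}

Write \eqref{NSF} as $\p_tV=\mathcal{N}(V)$, and put $G=\eps G_1[V]+Z$. By \eqref{fluxes}, the system \eqref{mm} becomes
\begin{align}
\p_tV&=\mathcal{N}(V)+U'(V)^{-1}f[Z],\qquad f[Z]=-\dv\int v\,\phi\,Z\dd v,\label{Veq}\\
\p_tZ-\tfrac1\eps L_VZ&=\RR(V,Z):=-\eps\,\p_tG_1[V]-P_V^\perp(v\cdot\nabla_xG)+\tfrac1\eps Q(G,G).\label{Zeq}
\end{align}
The function $\RR(V,Z)$ is microscopic.

\subsection{Construction of the approximate solutions}

Let $V^0=V$ be the family in \eqref{H}, and let $Z^0=0$. Write $\RR^n=\RR(V^n,Z^n)$. Define successively
\begin{equation}\label{iter}
\begin{aligned}
&\p_tZ^{n+1}-\tfrac1\eps L_{V^n}Z^{n+1}=\RR^n,&&Z^{n+1}(0)=-\eps G_1[V(0)],\\
&\p_tV^{n+1}=\mathcal{N}(V^{n+1})+U'(V^{n+1})^{-1}f[Z^{n+1}],\quad&&V^{n+1}(0)=V(0).
\end{aligned}
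\end{equation}
Put $G^n=\eps G_1[V^n]+Z^n$ and $F^n=M_{V^n}+G^n$. For $n\ge1$ we have $F^n(0)=M_{V(0)}$. The pair $(V^n,Z^n)$ solves \eqref{Veq} exactly, and it solves \eqref{Zeq} up to the error
\begin{equation}\label{rn}
\begin{aligned}
r^n&=\RR^n-\big(\p_t-\tfrac1\eps L_{V^n}\big)Z^n\\
&=\RR^n-\RR^{n-1}+\tfrac1\eps(L_{V^n}-L_{V^{n-1}})Z^n .
\end{aligned}
\end{equation}
Consequently, for $n\ge1$,
\begin{gather}
\p_tF^n+v\cdot\nabla_xF^n=\tfrac1\eps Q(F^n,F^n)-r^n,\label{Fn}\\
\big(\p_t-\tfrac1\eps L_{V^n}\big)(Z^{n+1}-Z^n)=r^n,\qquad(Z^{n+1}-Z^n)(0)=0 .\label{dZ}
\end{gather}

\section{Uniform bounds for approximate solutions}\label{S:approx}

Fix a convex compact set $\KK\subset\Omega$ whose interior contains the compact set in \eqref{H}. There is a centred Gaussian $\overline M$ with $M_V\le\overline M$ for all $V\in\KK$. Write $L_V=-\nu_V+K_V$, where
\[
\nu_V(v)=\int|v-v_*|^\gamma M_V(v_*)\dd v_*\ge\nu_0\la v\ra^\gamma,\qquad\nu_0>0 .
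\]

\begin{lemma}\label{L:split}
There is $k_0\ge3$ such that, for each $k\ge k_0$, one can write $K_V=K_V^\flat+K_V^\sharp$ with the following properties, uniformly for $V\in\KK$. The kernel of $K_V^\flat$ is bounded and supported in a fixed compact set. The kernel of $K_V^\sharp$ is bounded in absolute value by a function $\mathsf{k}^\sharp(v,w)$, independent of $V$, such that
\begin{equation}\label{small}
\int\mathsf{k}^\sharp(v,w)\la v\ra^k\dd v\le\tfrac{\nu_0}2\la w\ra^{k+\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weak}, $K_V$ is dominated by the positive operator whose kernel $\mathsf{k}$ is defined by
\[
\int\mathsf{k}(v,w)\varphi(v)\dd v=\iint|w-w_*|^\gamma\,\overline M(w_*)
\big\{\|b\|_\infty\big(\varphi(w')+\varphi(w_*')\big)+\varphi(w_*)\big\}\dd\sigma'\dd w_* .
\]
Let $\mathcal{E}$ be the hyperplane through $v$ orthogonal to $v-w$. Carleman's representation \cite{Vi} gives
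\begin{equation}\label{carl}
\begin{aligned}
\mathsf{k}(v,w)&=\frac{C}{|v-w|}\int_{\mathcal{E}}|w-z|^{\gamma+2-d}\,\overline M(z)\dd z+|v-w|^\gamma\,\overline M(v)\\
&\le C\la w\ra\big(1+|v-w|^{-1}\big).
\end{aligned}
\end{equation}
For $d=3$ we used $|w-z|\ge|v-z|$ on $\mathcal{E}$.

By dominated convergence, as $|w|\to\infty$,
\[
\la w\ra^{-k-\gamma}\int\mathsf{k}(v,w)\la v\ra^k\dd v\longrightarrow
2\|b\|_\infty\|\overline M\|_{L^1}\int\Big|\frac{\sigma+\sigma'}2\Big|^k\dd\sigma' .
\]
This limit decreases to zero as $k\to\infty$. Choose $k_0$ so that it is less than $\nu_0/2$ for $k\ge k_0$. For such $k$, \eqref{small} holds with $\mathsf{k}$ in place of $\mathsf{k}^\sharp$ when $|w|\ge R_0$, for some $R_0$.

Now let $R>R_0$. Let $K_V^\flat$ be obtained by restricting the kernel of $K_V$ to
\[
\{|v|\le R,\ |w|\le R,\ |v-w|\ge1/R\},
\]
and let $\mathsf{k}^\sharp$ be the restriction of $\mathsf{k}$ to the complement. The kernel of $K_V^\flat$ is bounded by \eqref{carl}. For $|w|\le R_0$, the region $|v|>R$ contributes $O(1/R)$ to \eqref{small}, by the moment of order $k+1$. The region $|v-w|<1/R$ contributes $O(1/R)$ by \eqref{carl}. It remains to take $R$ large.
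\end{proof}

We treat the two linear problems of the paper together. In the rest of this paragraph and in Lemma \ref{L:relax}, $V$ is any $\KK$-valued function with $\nabla V=O_\infty(\delta)$ and $\p_tV=O_\infty(\delta)$. Let $\Lambda=O_\infty(\delta)$, $\vartheta\in\{0,1\}$ and $D=\p_t+\vartheta\,v\cdot\nabla_x$. Consider
\begin{equation}\label{lin}
DZ=\tfrac1\eps L_VZ+2Q(\Lambda,Z)+S .
\end{equation}
With $M=M_V$, we look for $Z=\sqrt M\,g+h$, where
\begin{equation}\label{gh}
\begin{aligned}
Dg&=\tfrac1\eps M^{-1/2}L_V(\sqrt M\,g)+\tfrac1\eps M^{-1/2}K_V^\flat h,&&g(0)=0,\\
Dh&=\tfrac1\eps(K_V^\sharp-\nu_V)h-g\,D\sqrt M+2Q(\Lambda,\sqrt M\,g+h)+S,\quad&&h(0)=Z(0).
\end{aligned}
\end{equation}
Write $\|g\|$ for the norm in $L^2(\T^d\times\R^d)$. The Gaussian bound on $M$ gives
\[
\|\sqrt M\,g\|_{0,k+\gamma}\le C\|g\|,\qquad\|g\,D\sqrt M\|_{0,k}\le C\delta\|g\| .
\]
Estimate $h(t,\cdot,v)$ in $L^2_x$ for fixed $v$, and integrate against $\la v\ra^k$. By \eqref{small} and \eqref{bil}, for small $\eps$,
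\begin{equation}\label{hest}
\tfrac{\mathrm{d}}{\mathrm{d}t}\|h\|_{0,k}+\tfrac{\nu_0}{4\eps}\|h\|_{0,k+\gamma}\le C\delta\|g\|+\|S\|_{0,k}.
\end{equation}
Let $\Pi$ be the orthogonal projection in $L^2_v$ onto the span of $\phi\sqrt M$. By Lemma \ref{L:coer}, rescaled to $M_V$, and by the bound on $K_V^\flat$,
\begin{equation}\label{gest}
\tfrac12\tfrac{\mathrm{d}}{\mathrm{d}t}\|g\|^2+\tfrac c\eps\|(\mathrm{Id}-\Pi)g\|^2\le\tfrac C\eps\|h\|_{0,k}\|g\| .
\end{equation}

For fixed $\eps$, the system \eqref{gh} is solved by iterating Duhamel's formula around $D+\nu_V/\eps$. Indeed, $M^{-1/2}K_VM^{1/2}$ is bounded on $L^2$ by Grad's kernel estimate \cite{Gr}. The terms $K_V^\sharp h/\eps$ and $2Q(\Lambda,h)$ give a contraction in $L^1_t\XX^0_{k+\gamma}$, as in \eqref{hest}. The other terms are small on short time intervals. Solutions of \eqref{lin} in $L^\infty_t\XX^0_k\cap L^1_t\XX^0_{k+\gamma}$ are unique, by Lemma \ref{L:split} and Gronwall's inequality. The estimates for $x$-derivatives below are justified by difference quotients.

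\begin{lemma}[Relaxation]\label{L:relax}
Let $\vartheta=0$ and $\Lambda=0$, and let $Z(0)$ and $S$ be microscopic. For small $\eps$, the following holds. For all integers $s\ge0$ and $k\ge k_0$, there are $c,C>0$ such that
\begin{equation}\label{relax}
\|Z(t)\|_{s,k}\le Ce^{-ct/\eps}\|Z(0)\|_{s,k+s}+C\int_0^te^{-c(t-t')/\eps}\|S(t')\|_{s,k+s}\dd t' .
\end{equation}
\end{lemma}

\begin{proof}
First let $s=0$ and $k=k_0$. The solution $Z$ stays microscopic, so the $\phi$-moments of $\sqrt M\,g$ and of $-h$ agree. Thus $\|\Pi g\|\le C\|h\|_{0,k}$, and $\|\Pi g\|^2\le C\|h\|_{0,k}\|g\|$. Then \eqref{gest} gives
\[
\tfrac{\mathrm{d}}{\mathrm{d}t}\|g\|+\tfrac c\eps\|g\|\le\tfrac C\eps\|h\|_{0,k}.
\]
Let $E=\|h\|_{0,k}+\eta\|g\|$. Choose $\eta$ small, and then $\eps$ small. With \eqref{hest} we obtain $E'+\frac c\eps E\le\|S\|_{0,k}$. This proves the first case.

For $k>k_0$, apply Lemma \ref{L:split} directly to $Z$:
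\[
\tfrac{\mathrm{d}}{\mathrm{d}t}\|Z\|_{0,k}+\tfrac{\nu_0}{2\eps}\|Z\|_{0,k}\le\tfrac{C_k}\eps\|Z\|_{0,k_0}+\|S\|_{0,k}.
\]
This gives \eqref{relax} for $s=0$, with no further restriction on $\eps$.

Finally, $\p_x^\alpha Z$ is microscopic and solves the same equation. Its source is $\p_x^\alpha S$ plus a microscopic commutator, whose $\XX^0_k$ norm is at most $\frac C\eps\|Z\|_{|\alpha|-1,k+1}$. Induction on $|\alpha|$ completes the proof, after decreasing $c$ at each step.
\end{proof}

If $V$ is constant, the term $\delta\|g\|$ is absent, and the proof applies with $\eps=1$ on $[0,\infty)$. Hence $L_V^{-1}=-\int_0^\infty e^{tL_V}\dd t$ is bounded on the microscopic subspace of $L^1(\la v\ra^k)$ for every $k\ge k_0$, uniformly for $V\in\KK$. The identity
\[
L_V^{-1}-L_{\widetilde V}^{-1}=L_V^{-1}(L_{\widetilde V}-L_V)L_{\widetilde V}^{-1}
\]
and \eqref{bil} then show that
\begin{equation}\label{G1smooth}
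G_1[V]=\sum_j\mathcal{G}_j(V)\,\p_jV,
\end{equation}
where each $\mathcal{G}_j$ is a smooth function of $V$ with values in $L^1(\la v\ra^k)$, for every $k$. Moreover $C^{s+d}(\T^d;L^1(\la v\ra^k))\subset\XX^s_k$, because $W^{d,1}(\T^d)\subset L^\infty$. So the usual product and chain rules apply to $M_V$, $P_V$ and $G_1[V]$ in the classes $O_\infty$ and $O_1$.

The fluid equations are handled by the next lemma, which is proved in Appendix \ref{App}.

\begin{lemma}[Fluid stability]\label{L:fluid}
Let $\widetilde V$ take values in a fixed compact subset of the interior of $\KK$, with $\nabla\widetilde V=O_\infty(\delta)$, and let
\[
\p_t\widetilde V=\mathcal{N}(\widetilde V)+U'(\widetilde V)^{-1}\tilde f .
\]
Assume that $f$ and $\tilde f$ are $O_\infty(\delta)$, and that $f-\tilde f=O_1(\mathfrak{a})$ with $\mathfrak{a}\le\eps\delta$. For small $\eps$, the equation with source $f$ and the same initial data has a solution $V$ on $I$, and $V-\widetilde V=O_\infty(\mathfrak{a})$.
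\end{lemma}

\begin{proposition}\label{P:approx}
For each $n\ge1$ and for $\eps$ small depending on $n$, the iterates \eqref{iter} exist on $I$. They satisfy
\begin{gather}
Z^n-Z^{n-1}=O_1(\eps^{n+1}),\qquad V^n-V^{n-1}=O_\infty(\eps^{n+1}),\qquad r^n=O_1(\eps^{n+1}),\label{ind1}\\
\|Z^n(t)\|_{s,k}\le C_{s,k}\,\eps\delta\big(\eps+e^{-c_{s,k}t/\eps}\big)\quad\text{for all }s,k .\label{ind2}
\end{gather}
\end{proposition}

\begin{proof}
Let $n\ge1$, and assume the assertions for all smaller positive indices. Since $\eps^2\le\delta$, we have $\nabla V^{n-1}=O_\infty(\delta)$ and $Z^{n-1}=O_\infty(\eps\delta)$. By \eqref{Veq}, $\p_tV^{n-1}=O_\infty(\delta)$. By \eqref{G1smooth} and \eqref{bil},
\[
G^{n-1}=O_\infty(\eps\delta),\qquad\RR^{n-1}=O_\infty(\eps\delta).
\]
Lemma \ref{L:relax} now gives \eqref{ind2}. In particular $Z^n=O_1(\eps^2)$, which is the first claim of \eqref{ind1} when $n=1$. For $n\ge2$, that claim follows from \eqref{dZ}, the bound $r^{n-1}=O_1(\eps^n)$, and \eqref{relax} integrated in time. Lemma \ref{L:fluid}, with $\widetilde V=V^{n-1}$, gives the existence of $V^n$ and the second claim.

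It remains to estimate \eqref{rn}. Put $\mathfrak{a}=\eps^{n+1}$, and let $\triangle$ denote the difference between the indices $n$ and $n-1$. We know that $\triangle V=O_\infty(\mathfrak{a})$, and hence $\triangle V=O_1(\mathfrak{a}/\delta)$. By \eqref{Veq}, also $\p_t\triangle V=O_1(\mathfrak{a}/\delta)$. Since $\eps\le\delta$,
\[
\eps\,\triangle\p_tG_1=O_1(\mathfrak{a}),\qquad
\triangle G=\eps\,\triangle G_1+\triangle Z=O_1(\mathfrak{a}).
\]
Both $G^n$ and $G^{n-1}$ are $O_\infty(\eps\delta)$, and hence $O_1(\eps)$. Therefore
\[
\triangle\big(P_V^\perp(v\cdot\nabla_xG)\big)=O_1(\mathfrak{a}),\qquad
\tfrac1\eps\triangle Q(G,G)=\tfrac1\eps Q(\triangle G,G^n+G^{n-1})=O_1(\mathfrak{a}).
\]
Finally,
\[
\tfrac1\eps(L_{V^n}-L_{V^{n-1}})Z^n=\tfrac2\eps Q(\triangle M_V,Z^n)=O_1(\eps\mathfrak{a}).
\]
Thus $r^n=O_1(\mathfrak{a})$.
\end{proof}

\section{Uniform bounds for the remainder: Proof of Theorem \ref{T:main}}\label{S:rem}

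Fix $s\ge2$ and $k\ge k_0$, and take $n=2s+2$. Put $\Lambda=G^n/\eps$, so that $\Lambda=O_\infty(\delta)$. By \eqref{Fn}, the function $F=F^n+R$ solves \eqref{BE} with $F(0)=M_{V(0)}$ if and only if
\begin{equation}\label{Req}
\p_tR+v\cdot\nabla_xR=\tfrac1\eps L_{V^n}R+2Q(\Lambda,R)+S,\qquad R(0)=0,
\end{equation}
with $S=\frac1\eps Q(R,R)+r^n$. Define
\[
\tn{R}_j=\sup_I\|R\|_{j,k}+\delta\int_I\|R\|_{j,k+\gamma}\dd t .
\]
The theorem follows from two lemmas.

\begin{lemma}[Linear estimates]\label{L:lin}
For small $\eps$ and a given source $S$, the solution of \eqref{Req} satisfies
\[
\tn{R}_j\le C\eps^{-j}\int_I\|S\|_{j,k}\dd t,\qquad0\le j\le s .
\]
\end{lemma}

\begin{lemma}[Positivity and uniqueness]\label{L:pos}
A solution of \eqref{BE} in $L^\infty(I;\XX^2_3)$ with nonnegative initial value is nonnegative. It is the only solution in this class with that initial value.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
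By \eqref{bil} and $\delta\ge\eps$,
\[
\tfrac1\eps\int_I\|Q(R,\widetilde R)\|_{s,k}\dd t\le C\eps^{-2}\tn{R}_s\tn{\widetilde R}_s .
\]
Let $\mathcal{T}R$ solve \eqref{Req} with source $\frac1\eps Q(R,R)+r^n$. Lemma \ref{L:lin} and Proposition \ref{P:approx} give
\begin{gather*}
\tn{\mathcal{T}R}_s\le C\eps^{-s-2}\tn{R}_s^2+C\eps^{s+3},\\
\tn{\mathcal{T}R-\mathcal{T}\widetilde R}_s\le C\eps^{-s-2}\big(\tn{R}_s+\tn{\widetilde R}_s\big)\tn{R-\widetilde R}_s .
\end{gather*}
For small $\eps$, the map $\mathcal{T}$ is a contraction on the ball of radius $2C\eps^{s+3}$. Its fixed point gives a solution $F=F^n+R$. By Lemma \ref{L:pos}, this solution is nonnegative and unique.

Since $G^n$ is microscopic, $U(V_F)=U(V^n)+\int\phi R\dd v$. Hence $\|V_F-V^n\|_{H^s}\le C\eps^{s+3}$. By \eqref{ind1}, $V^n-V=O_\infty(\eps^2)$, and \eqref{est1} follows. Next,
\[
F-M_{V_F}-\eps G_1[V]=(M_{V^n}-M_{V_F})+\eps\big(G_1[V^n]-G_1[V]\big)+R+Z^n .
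\]
The first three terms have $\XX^s_k$ norm at most $C\eps^3\le C\eps^2\delta$. The last is bounded by \eqref{ind2}. This proves \eqref{est2}. The statement on the fluxes follows from \eqref{fluxes}, \eqref{est1} and \eqref{est2}.
\end{proof}

\subsection{Linear estimates: Proof of Lemma \ref{L:lin}}

Use the decomposition \eqref{gh} with $\vartheta=1$ and $V=V^n$. By \eqref{gest}, $\frac{\mathrm{d}}{\mathrm{d}t}\|g\|\le\frac C\eps\|h\|_{0,k}$. For small $\eta$, the quantity $E=\|h\|_{0,k}+\eta\|g\|$ therefore satisfies
\[
E'+\tfrac{\nu_0}{8\eps}\|h\|_{0,k+\gamma}\le C\delta E+\|S\|_{0,k}.
\]
The interval $I$ has length $\tau/\delta$, so Gronwall's inequality gives
\[
\sup_IE+\tfrac1\eps\int_I\|h\|_{0,k+\gamma}\dd t\le C\int_I\|S\|_{0,k}\dd t .
\]
Since $\|\sqrt M\,g\|_{0,k+\gamma}\le C\|g\|$, this proves the case $j=0$.

For $|\alpha|=j\ge1$, the derivative $\p_x^\alpha R$ solves \eqref{Req} with the source
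\[
\p_x^\alpha S+\frac2\eps\sum_{0<\alpha'\le\alpha}\binom{\alpha}{\alpha'}
Q\big(\p_x^{\alpha'}F^n,\p_x^{\alpha-\alpha'}R\big).
\]
Here $\p_x^{\alpha'}F^n=O_\infty(\delta)$. By \eqref{bil}, the second term has norm at most $C\eps^{-1}\tn{R}_{j-1}$ in $L^1(I;\XX^0_k)$. Induction on $j$ completes the proof.\qed

\subsection{Positivity and uniqueness: Proof of Lemma \ref{L:pos}}

We use the classical weighted $L^1$ arguments of \cite{DB,LZ}. They need only the conservation of energy in a collision. Note that $\sup_{t,x}\int|F|\la v\ra^3\dd v<\infty$. Let $Q^+$ be the gain part of \eqref{Q}, and put $\nu[F]=\int|v-v_*|^\gamma F_*\dd v_*$.

Write $F=F_+-F_-$ for the positive and negative parts. Then
\[
\eps(\p_t+v\cdot\nabla_x)F_-\le2Q^+(F_+,F_-)-F_-\nu[F_+]+F_-\nu[F_-].
\]
Integrate against $\la v\ra^2$ and use $\la v'\ra^2+\la v_*'\ra^2=\la v\ra^2+\la v_*\ra^2$. This gives
\begin{align*}
\eps\tfrac{\mathrm{d}}{\mathrm{d}t}\iint F_-\la v\ra^2
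&\le\iiint|v-v_*|^\gamma F_-(v)\big(F_+(v_*)\la v_*\ra^2+F_-(v_*)\la v\ra^2\big)\\
&\le C\iint F_-\la v\ra^2 .
\end{align*}
Hence $F_-=0$.

If $\widetilde F$ is a second solution, it is also nonnegative. The difference $Z=F-\widetilde F$ solves $\eps(\p_t+v\cdot\nabla_x)Z=Q(F+\widetilde F,Z)$. The same cancellation gives
\[
\eps\tfrac{\mathrm{d}}{\mathrm{d}t}\iint|Z|\la v\ra^2
\le\iiint|v-v_*|^\gamma|Z(v)|\,(F+\widetilde F)(v_*)\la v_*\ra^2
\le C\iint|Z|\la v\ra^2 .
\]
Hence $Z=0$.\qed

\section{Sign of the odd coefficients: Proof of Theorem \ref{T:sign}}\label{S:sign}

Let $d=2$ and $b=\beta(\theta)$. Identify $v$ with $z=v_1+iv_2$, and a traceless symmetric matrix $\mathsf{X}$ with $\mathsf{X}_{11}+i\mathsf{X}_{12}$. Then $\mathsf{J}$ acts as multiplication by $i$, and $A$ and $B$ become
\[
\hat A=\tfrac12z^2,\qquad\hat B=\tfrac12z(|z|^2-4).
\]
We say that $\varphi$ has angular momentum $l$ if $\varphi(e^{i\alpha}z)=e^{il\alpha}\varphi(z)$ for all $\alpha$. The operator $\LL$ is real and commutes with rotations. So $\chi=\LL^{-1}\hat A$ and $\psi=\LL^{-1}\hat B$ have angular momenta $2$ and $1$, respectively. Substitution in \eqref{mukappa} gives \eqref{plane}, with
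\begin{equation}\label{complex}
2(\mu_e+i\mu_o)=\la\hat A,\chi\ra=\la\LL\chi,\chi\ra,\qquad
2(\kappa_e+i\kappa_o)=\la\hat B,\psi\ra=\la\LL\psi,\psi\ra .
\end{equation}

Let $X=(z+z_*)/\sqrt2$ and $Y=(z-z_*)/\sqrt2$. Under $\E$, these are independent standard Gaussian vectors. A collision fixes $X$ and replaces $Y$ by $e^{i\theta}Y$. The function $W_\varphi$ is even in $Y$. So $W_\varphi=\sum_{m\text{ even}}W_m$, where $W_m$ has angular momentum $m$ in $Y$. Put
\[
I_m=\E\big[|v-v_*|^\gamma|W_m|^2\big].
\]
For $\varphi\in L^2(\la v\ra^\gamma M_0)$, the sum of the $I_m$ is finite, and \eqref{form} gives
\begin{equation}\label{Im}
\operatorname{Im}\la\LL\varphi,\varphi\ra=\frac12\sum_{m>0\text{ even}}\beta_m(I_m-I_{-m}).
\end{equation}

\begin{lemma}\label{L:harm}
Let $\varphi\in L^2(\la v\ra^\gamma M_0)$ have angular momentum $l\in\{1,2\}$. Then $I_m\ge I_{-m}$ for every even $m>0$. Moreover,
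\begin{equation}\label{I2}
I_2-I_{-2}\ge c_\gamma|\la\varphi,\hat A\ra|^2\ \text{ if }l=2,\qquad
I_2-I_{-2}\ge\tfrac14c_\gamma|\la\varphi,\hat B\ra|^2\ \text{ if }l=1 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:sign}]
Apply \eqref{Im} and Lemma \ref{L:harm} to $\chi$ and $\psi$. By \eqref{complex},
\[
2\mu_o\ge\tfrac12\beta_2c_\gamma\cdot4(\mu_e^2+\mu_o^2),\qquad
2\kappa_o\ge\tfrac18\beta_2c_\gamma\cdot4(\kappa_e^2+\kappa_o^2).
\]
This is \eqref{sign}. The equality for $\gamma=0$ is checked in Subsection \ref{S:end}. For the kernel \eqref{disks} and even $m$,
\[
\beta_m=-\frac a2\int_0^\pi\sin\tfrac\theta2\,\sin(m\theta)\dd\theta=\frac{2am}{4m^2-1}.
\]
Since $\mu_e>0$ and $\kappa_e>0$, the right-hand sides of \eqref{sign} are then positive.
\end{proof}

\subsection{Comparison of angular harmonics: Proof of Lemma \ref{L:harm}}

Define the complex Hermite polynomials by
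\[
\exp(\zeta z+\zeta'\bar z-2\zeta\zeta')=\sum_{p,q\ge0}\zeta^p\zeta'^q\,h_{p,q}(z).
\]
They form an orthogonal basis of $L^2(M_0)$, with $\la h_{p,q},h_{p,q}\ra=2^{p+q}/(p!\,q!)$. The function $h_{p,q}$ is $e^{i(p-q)\arg z}$ times a real function of $|z|$, and $h_{q,p}=\overline{h_{p,q}}$. The generating function gives
\[
2^{(p+q)/2}h_{p,q}\Big(\frac{X+Y}{\sqrt2}\Big)=\sum_{p'\le p,\ q'\le q}h_{p',q'}(X)\,h_{p-p',q-q'}(Y).
\]

Expand $\varphi=\sum_qa_q\,2^{q+l/2}h_{q+l,q}$. For even $m>0$, collect the terms with angular momentum $\pm m$ in $Y$. We obtain
\begin{align*}
W_m&=2\sum_{j\ge\max(0,m-l)}h_{j+l-m,\,j}(X)\,f_j(Y),&f_j&=\sum_{n\ge0}a_{j+n}h_{n+m,n},\\
W_{-m}&=2\sum_{j\ge m}h_{j+l,\,j-m}(X)\,\tilde f_j(Y),&\tilde f_j&=\sum_{n\ge0}a_{j+n}h_{n,n+m}.
\end{align*}
These series converge in $L^2$, because $\varphi\mapsto W_\varphi$ is bounded in $L^2$. The radial factors of $f_j$ and $\tilde f_j$ are the same, so $|f_j|=|\tilde f_j|$ a.e. The weight $|v-v_*|^\gamma$ depends only on $Y$. By orthogonality in $X$,
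\[
I_m=\sum_{j\ge\max(0,m-l)}\frac{N_j}{(j+l-m)!\,j!},\qquad
I_{-m}=\sum_{j\ge m}\frac{N_j}{(j+l)!\,(j-m)!},
\]
with the same numbers $N_j=2^{2j+l-m+2}\,\E[|v-v_*|^\gamma|f_j|^2]\ge0$. For $j\ge m$,
\[
\frac{(j+l)!}{(j+l-m)!}\ge\frac{j!}{(j-m)!}.
\]
So each term of $I_{-m}$ is at most the corresponding term of $I_m$. It follows that $I_m-I_{-m}$ is at least the sum of the terms of $I_m$ with $j<m$. In particular, it is nonnegative.

Now let $m=2$, and keep only the term $j=2-l$. Its dependence on $X$ is $h_{0,0}=1$ if $l=2$, and $h_{0,1}=\bar X$ if $l=1$. Put $\Xi=Y^2$ in the first case and $\Xi=\bar XY^2$ in the second. All other terms of $W_\varphi$ are orthogonal to $\Xi$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\big|\E[W_\varphi\overline\Xi]\big|^2\le(I_2-I_{-2})\,\E\big[|v-v_*|^{-\gamma}|\Xi|^2\big].
\end{equation}
Averaging over $v_*$, we find
\begin{equation}\label{cond}
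\E[Y^2\,|\,v]=\hat A,\qquad\E[\bar XY^2\,|\,v]=\hat B/\sqrt2 .
\end{equation}
Since $\Xi$ is symmetric in $(v,v_*)$, the expectation $\E[W_\varphi\overline\Xi]$ equals $2\la\varphi,\hat A\ra$ if $l=2$, and $\sqrt2\la\varphi,\hat B\ra$ if $l=1$. Finally, $|v-v_*|=\sqrt2|Y|$ and $\E|Y|^p=2^{p/2}\Gamma(1+p/2)$. So the last factor of \eqref{CS} is $4/c_\gamma$ if $l=2$, and $8/c_\gamma$ if $l=1$. This proves \eqref{I2}.\qed

\subsection{Maxwellian kernels and the shear flow}\label{S:end}

Let $d=2$ and $\gamma=0$, and put $\lambda=\frac1{2\pi}\int\beta(\theta)(1-e^{-2i\theta})\dd\theta$. The parts of $W_{\hat A}$ and $W_{\hat B}$ that are not radial in $Y$ are $Y^2/2$ and $\bar XY^2/(2\sqrt2)$. By \eqref{form} and \eqref{cond}, $\LL\hat A=\frac\lambda2\hat A$ and $\LL\hat B=\frac\lambda4\hat B$. Since $\la\hat A,\hat A\ra=2$ and $\la\hat B,\hat B\ra=4$, we get
\[
\mu_e+i\mu_o=2/\bar\lambda,\qquad\kappa_e+i\kappa_o=8/\bar\lambda .
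\]
As $\operatorname{Im}\lambda=\beta_2$ and $c_0=\frac12$, this is equality in \eqref{sign}.

For the kernel in Remark \ref{R:3d}, let $\varphi=A:\mathsf{X}$, and use the same variables $X,Y$ in $\R^d$. Then $W_\varphi=\varphi(X)+\varphi(Y)$ and $\E[\varphi(Y)\,|\,v]=\varphi(v)/2$. So \eqref{form} gives $\LL\varphi=\frac12(\mathrm{Id}-\Theta)\varphi$. Since $\la A:\mathsf{X},A\ra=2\mathsf{X}$, we obtain $\mu=4(\mathrm{Id}-\Theta)^{-1}$.

\begin{proof}[Proof of Corollary \ref{C:shear}]
The initial state $V_E=(1,(0,\cos x_1),1)$ is a stationary Euler flow. So Proposition \ref{P:fluid}(ii) and Theorem \ref{T:main} apply with $\delta=1$ and any $\tau$.

Let $V_1(t,x_1)$ solve the Euler system linearized at $V_E$, with zero data, and with the viscous terms of \eqref{NSF} evaluated at $V_E$ as a source. Then $V_E+\eps V_1$ solves \eqref{NSF} up to $O(\eps^2)$. By Lemma \ref{L:fluid} and \eqref{est1},
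\[
V_F=V_E+\eps V_1+O(\eps^2).
\]
At $V_E$ we have $\mathsf{S}_{11}=\mu_o\sin x_1$ and $\mathsf{S}:\nabla u=\mu_e\sin^2x_1$. Let $w$ be the first velocity component of $V_1$, and put $p_1=\rho_1+T_1$. Then
\[
\p_tw+\p_1p_1=\mu_o\cos x_1,\qquad\p_tp_1+2\p_1w=\mu_e\sin^2x_1 .
\]
The coefficient of $\cos x_1$ in $w$ is therefore $\mu_o\sin(\sqrt2t)/\sqrt2$. This gives \eqref{shear}.

If $\mu_o=\kappa_o=0$, the fluid system and its data are invariant under
\[
(x_1,x_2,u_1,u_2)\mapsto(x_1+\pi,-x_2,u_1,-u_2).
\]
This map changes the sign of the integral in \eqref{shear}, which must then vanish.
\end{proof}

\appendix

\section{Estimates for the fluid system}\label{App}

We prove Lemma \ref{L:fluid} and Proposition \ref{P:fluid} by the energy method for symmetrizable systems \cite{Ma}. The point to check is that symmetry of $\mu$ and $\kappa$ is not needed. Let $V^\flat=(u,T)$. The equation with source $f$ has the form
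\[
\p_tV+\sum_j\mathcal{A}_j(V)\p_jV=\eps\,\mathcal{B}(V)\nabla^2V^\flat
+\eps\,\mathcal{C}(V)(\nabla V^\flat,\nabla V^\flat)+U'(V)^{-1}f .
\]
Here $\mathcal{C}(V)$ is bilinear, and $\mathcal{B}$ and $\mathcal{C}$ have no density component. The matrix
\[
\mathcal{A}_0(V)=\operatorname{diag}\big(T/\rho,\ \rho\,\mathrm{Id},\ d\rho/(2T)\big)
\]
symmetrizes the $\mathcal{A}_j$. On the torus, $\|\mathsf{D}u\|_{L^2}^2\ge\frac12\|\nabla u\|_{L^2}^2$. The symmetric parts of $\mu$ and $\kappa$ are positive definite. So one integration by parts gives
\begin{equation}\label{gard}
-\int\mathcal{A}_0\,\mathcal{B}(V)\nabla^2y^\flat\cdot y\dd x
\ge c\|\nabla y^\flat\|_{L^2}^2-C\|\nabla V\|_{L^\infty}\|\nabla y^\flat\|_{L^2}\|y\|_{L^2}.
\end{equation}
For fixed $\eps$, smooth solutions exist locally by the usual iteration between the transport equation for $\rho$ and the linear system for $V^\flat$, which is strongly parabolic by \eqref{gard}. They continue as long as $V$ stays in a compact subset of $\Omega$ and is bounded in $H^4$.

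Let $y=V-\widetilde V$, and suppose that
\begin{equation}\label{boot}
V\in\KK,\qquad\|y\|_{H^4}\le N\delta .
\end{equation}
Then $|\nabla V|+|\nabla^2V|+|\p_tV|\le C\delta$. Subtracting the two equations gives
\[
\p_ty+\sum_j\mathcal{A}_j(V)\p_jy-\eps\,\mathcal{B}(V)\nabla^2y^\flat=e .
\]
For $s\ge4$, the Moser inequalities give
\[
\|e\|_{H^s}\le C_s\big(\delta\|y\|_{H^s}+\eps\delta\|\nabla y^\flat\|_{H^s}+\|f-\tilde f\|_{H^s}\big).
\]
For $|\alpha|\le s$, the commutators of $\p^\alpha$ with $\mathcal{A}_j(V)\p_j$ and $\eps\,\mathcal{B}(V)\nabla^2$, applied to $y$, obey the same bound in $L^2$. Put
\[
E_s^2=\sum_{|\alpha|\le s}\int\mathcal{A}_0(V)\p^\alpha y\cdot\p^\alpha y\dd x .
\]
Use \eqref{gard} to absorb the terms containing $\nabla y^\flat$. We obtain
\begin{equation}\label{Es}
E_s'\le C_s\delta E_s+C_s\|f-\tilde f\|_{H^s},
\end{equation}
where $C_s$ depends on $N$ but not on $\eps$ or $\delta$.

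For Lemma \ref{L:fluid}, take $N=1$. Since $y(0)=0$ and $I$ has length $\tau/\delta$, \eqref{Es} gives $E_s\le C_s\mathfrak{a}\le C_s\eps\delta$. For small $\eps$, the case $s=4$ strictly improves \eqref{boot}. So the solution exists on $I$, and the estimate holds there for every $s$.

For Proposition \ref{P:fluid}(i), take $\widetilde V=\bar V$ and $f=\tilde f=0$. Choose $\KK$ to contain $\bar V$ and the values of $\bar V+V_0$ in its interior, and choose $N$ large in terms of $\|V_0\|_{H^4}$. Then
\[
E_s(t)\le e^{C_s\delta t}E_s(0),\qquad|V(t)-V(0)|\le C\delta t .
\]
For small $\tau$, the case $s=4$ preserves \eqref{boot} on $I$. The other values of $s$ then give \eqref{H}.

For Proposition \ref{P:fluid}(ii), the Euler solution solves \eqref{NSF} with a source $\tilde f=O_\infty(\eps)$. Apply Lemma \ref{L:fluid} with $f=0$, $\delta=1$ and $\mathfrak{a}=\eps$.\qed

\end{document}
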